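\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Ctr}{\mathbf M_{[C,-]}}

\title{Torsion classes of rational modules and extensions of\\ comodules and contramodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compare comodules and contramodules over an arbitrary coalgebra $C$ with modules over the dual algebra $C^*$. We show that rational modules can form a torsion class on one side and not on the other, even if $C$ is coreflexive. This answers questions of Iovanov. For all path coalgebras, we characterize the torsion property by an equality of ideals. For contramodules, we solve the comparison problem for every coalgebra and in every degree: the forgetful functor to $C^*$-modules is bijective on $\Ext^i$ for $i\leq n$ if and only if the simple rational modules on the opposite side are of type $FP_{n+1}$. In contrast, we give a path coalgebra of countable dimension for which the full faithfulness of the bounded derived inclusion of comodules into modules is independent of ZFC. The criteria extend to representations of small categories in coalgebras.
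\end{abstract}

\medskip
MSC(2020) Subject Classification: 16T15, 18E40, 16E30, 03E35

\tableofcontents

\section{Introduction}

The aim of this paper is to determine how much of the homological algebra of comodules and contramodules can be computed with ordinary modules. Let $C$ be a coalgebra over a field $K$ and let $A=C^*$ be its dual algebra. Right $C$-comodules and right $C$-contramodules both have underlying left $A$-modules, which gives exact functors
\begin{equation}\label{two}
I_C:\mathbf M^C\longrightarrow {_A}\mathbf M\qquad\qquad \Theta_C:\Ctr\longrightarrow {_A}\mathbf M
\end{equation}
The first is always fully faithful and its image consists of the rational modules. However, an extension of two rational modules need not be rational, and the second functor need not even be full. We ask when these functors induce bijections on $\Hom$, on $\Ext^1$ and on the higher $\Ext$ groups.

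\smallskip
In \cite{BBR}, Balodi, Banerjee and Ray developed a theory of modules, comodules and contramodules over a representation $\mathcal C:\mathscr X\longrightarrow Coalg$ of a small category, modelled on modules over a ringed space. In order to relate the three theories, they constructed global versions of the functors \eqref{two}. They gave sufficient conditions, such as semiperfectness, for comodules over $\mathcal C$ to form a torsion class among modules over the dual representation. We begin from the question of what happens without such conditions. It turns out that the whole difficulty is already present for a single coalgebra (see Theorem \ref{Trep}).

\smallskip
For a single coalgebra, the problem of deciding when rational modules form a torsion class goes back to Radford \cite{Rad}, Shudo \cite{Sh} and Lin \cite{Lin}. Radford showed that it is enough for the open left ideals of $A$ to be finitely generated. Cuadra, N\u ast\u asescu and Van Oystaeyen \cite{CNO} asked if this is necessary (see also \cite{Cu}), and Teply and Torrecillas \cite{TT} showed that it is not. Iovanov \cite[Theorem 3.7]{Io1} then separated the torsion property into two conditions. The first says that finite dimensional rational modules are closed under extensions. It is left-right symmetric, and it holds whenever $C$ is coreflexive, i.e., whenever all finite dimensional $A$-modules are rational. The second is the vanishing of certain groups $\Ext^1_A$. He asked whether the second condition can be omitted and whether the torsion property is left-right symmetric \cite[Questions 1 and 2]{Io1}. In \cite{Io2}, he obtained positive answers for large classes of path coalgebras and monomial coalgebras and restated the general problem.

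\smallskip
We show that both questions have a negative answer. Our approach is to reduce to finitely many simple comodules. To a finite set $F$ of simple subcoalgebras of $C$, we attach two ideals $N_F\subseteq J_F$ of $A$. The ideal $J_F$ is the annihilator of the members of $F$, while $N_F$ is the closed ideal generated by the idempotents belonging to the remaining simple subcoalgebras. We prove that rational left modules form a torsion class as soon as $C$ is locally finite and
\begin{equation}\label{crit}
N_F=N_FJ_F\qquad\text{for every finite }F
\end{equation}
Here the product of ideals is the algebraic one, with no closure taken. These conditions are also necessary if the algebras $A/N_F$ are left noetherian, and they are necessary for the path coalgebra of any quiver (see Theorem \ref{Tnoeth} and Theorem \ref{Tpath}). The equality \eqref{crit} is one-sided, and it leads to a path coalgebra whose rational right modules are closed under extensions while its rational left modules are not. This coalgebra is coreflexive over every infinite field (see Theorem \ref{Tasym}). For arbitrary coalgebras, we obtain a criterion in terms of the modules $J_F/N_FJ_F$ (see Proposition \ref{Pcrit}), but we do not reduce it to an equality of ideals.

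\smallskip
We then turn to contramodules. Positselski \cite{P4} compared $\Ext$ groups along both functors in \eqref{two} for conilpotent $C$, building on \cite{P2}. In that case, the behavior of comodules and contramodules on both sides is governed by the finite dimensionality of the spaces $\Ext^i_C(K,K)$. He also gave a criterion in degree zero for topological rings with a countable base \cite[Theorem 6.2]{P3}. We prove for every coalgebra that $\Theta_C$ is bijective on $\Ext^i$ for all $i\leq n$ if and only if each simple rational right $A$-module is of type $FP_{n+1}$ (see Theorem \ref{Tcontra}). In particular, $\Theta_C$ is fully faithful exactly when the open right ideals of $A$ are finitely generated. The theorem also settles the question on nonseparated contramodules raised after \cite[Theorem 1.1]{P4}.

\smallskip
One might now expect a similar theorem for higher extensions of comodules. Consider, however, the path coalgebra $C$ over a finite field of the quiver with vertices $0,1,2,\dots$ and with $n$ arrows from $0$ to $n$. This coalgebra is hereditary and left semiperfect, and its rational modules form a torsion class. We show that the full faithfulness of
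\begin{equation}
D^b(\mathbf M^C)\longrightarrow D^b({_A}\mathbf M)
\end{equation}
is independent of ZFC (see Theorem \ref{Tind}). It fails in degree two under the continuum hypothesis, and it holds after adding $\beth_\omega$ Cohen reals. Consequently, no condition on $C$ that is unaffected by forcing can provably characterize this property. The two halves of the proof are modelled on the work of Marde\v si\'c and Prasolov \cite{MP} and of Bergfalk, Hru\v s\'ak and Lambie-Hanson \cite{BHL} on derived limits in strong homology (see also \cite{Ban}, \cite{LZ}). The inverse systems that arise here are different from theirs, and we give the arguments in full.

\section{Comodules as modules over the dual algebra}

We fix a field $K$ and a $K$-coalgebra $C$. The algebra $A=C^*$ carries the convolution product $(ab)(c)=\sum a(c_1)b(c_2)$ and the finite topology. We identify right $C$-comodules with rational left $A$-modules, i.e., with left modules in which every element has an open annihilator. Rational modules are always given the discrete topology. A pseudocompact left $A$-module is the dual $Y^*$ of a left comodule $Y$, with its finite topology. The symbols $\Hom_A$, $\Ext_A$, $\otimes_A$ and $\Tor^A$ refer to abstract modules, and products of ideals are algebraic products. We will use the following standard facts (see, for instance, \cite[Chapters 2 and 3]{DNR}).

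\smallskip
(P1) The functor $Y\mapsto Y^*$ is an exact duality between left comodules and pseudocompact left modules with continuous maps. Continuous maps of pseudocompact modules have closed image, and continuous surjections are open. Hence, finitely generated submodules are closed, and every $A$-linear map from a finitely generated pseudocompact module to a rational module is continuous.

\smallskip
(P2) The Jacobson radical $\mathfrak r$ of $A$ is the annihilator of the coradical of $C$. If $U$ is pseudocompact and $\mathfrak rU$ is dense in $U$, then $U=0$. This is dual to the fact that a nonzero comodule has a nonzero socle.

\smallskip
(P3) Let $\{D_s\}_{s\in\mathcal S}$ be the simple subcoalgebras of $C$. Decomposing $C$ into injective envelopes of the $D_s$, we obtain orthogonal idempotents $e_s\in A$ whose sum converges to $1$. The functional $e_s$ restricts to the counit on $D_s$ and vanishes on the other simple subcoalgebras. Every rational module $M$ is the direct sum of its subspaces $e_sM$.

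\begin{defn}
Let $0\leq n\leq\infty$. An exact functor $\Phi:\mathscr B\longrightarrow\mathscr A$ between abelian categories is an $n$-embedding if the map $\Ext^i_{\mathscr B}(L,M)\longrightarrow \Ext^i_{\mathscr A}(\Phi L,\Phi M)$ is bijective for all $L,M\in\mathscr B$ and all integers $0\leq i\leq n$.
\end{defn}

Thus, $\Phi$ is an $\infty$-embedding if and only if $D^b(\mathscr B)\longrightarrow D^b(\mathscr A)$ is fully faithful. Rational modules are closed under submodules, quotients and direct sums. Accordingly, $I_C$ is a $1$-embedding if and only if they are closed under extensions, i.e., if and only if they form a (hereditary) torsion class in ${_A}\mathbf M$.

\begin{lem}\label{Lshift}
Let $\Phi:\mathscr B\longrightarrow \mathscr A$ be exact and fully faithful.

\smallskip
(a) If $\mathscr B$ has enough injectives, then $\Phi$ is an $n$-embedding if and only if $\Ext^i_{\mathscr A}(\Phi L,\Phi E)=0$ for $1\leq i\leq n$, all $L\in \mathscr B$ and all injective $E\in\mathscr B$. The dual statement holds if $\mathscr B$ has enough projectives.

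\smallskip
(b) For $\Phi=I_C$, it is enough to check the condition in (a) for simple $L$.
\end{lem}
\begin{proof}
(a) The condition is clearly necessary. If it holds, choose an exact sequence $0\longrightarrow M\longrightarrow E\longrightarrow M'\longrightarrow 0$ with $E$ injective. For $1\leq i\leq n$, the group $\Ext^i(L,M)$ is the cokernel of $\Ext^{i-1}(L,E)\longrightarrow \Ext^{i-1}(L,M')$ in both categories. We conclude by induction on $i$.

\smallskip
(b) Every comodule is a transfinite extension of simple ones. The result follows from Eklof's lemma \cite[Lemma 1]{ET}, applied to $E$ and to its cosyzygies in ${_A}\mathbf M$.
\end{proof}

\begin{lem}\label{Lext}
Let $U'$ be a closed submodule of a pseudocompact module $U$ and let $E$ be injective in $\mathbf M^C$. Then, every continuous $A$-linear map $U'\longrightarrow E$ extends to $U$. In particular, if $U'$ is finitely generated, every $A$-linear map $U'\longrightarrow E$ extends to $U$.
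\end{lem}
\begin{proof}
The map vanishes on $U'\cap O$ for some open submodule $O\subseteq U$. It is therefore defined on a submodule of the rational module $U/O$, and it extends to $U/O$. The last statement follows from (P1).
\end{proof}

We recall that a module $S$ is of type $FP_n$ if there is an exact sequence $G_n\longrightarrow\dots\longrightarrow G_0\longrightarrow S\longrightarrow 0$ with each $G_i$ finitely generated and free. It is of type $FP_\infty$ if this holds for all $n$. The case $n=1$ of the next result is due to Radford \cite{Rad}.

\begin{prop}\label{PFP}
If every simple rational left $A$-module is of type $FP_n$, then $I_C$ is an $n$-embedding.
\end{prop}
\begin{proof}
Let $S$ be simple rational, with a resolution as above, and let $E$ be an injective comodule. For $1\leq i\leq n$, the image $\Omega_i$ of $G_i$ in $G_{i-1}$ is finitely generated. By Lemma \ref{Lext}, the map $\Hom_A(G_{i-1},E)\longrightarrow \Hom_A(\Omega_i,E)$ is surjective. Its cokernel is $\Ext^i_A(S,E)$, and so Lemma \ref{Lshift} applies.
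\end{proof}

\section{Torsion classes of rational modules}

\subsection{Reduction to finitely many simple comodules}

For a finite subset $F\subseteq\mathcal S$, we set
\begin{equation}
e_F:=\sum_{s\in F}e_s\qquad J_F:=\Big(\bigoplus_{s\in F}D_s\Big)^\perp\qquad N_F:=\overline{A(1-e_F)A}\qquad A_F:=A/N_F
\end{equation}
Then, $J_F=\mathfrak r+N_F$ is an open ideal and $A/J_F$ is semisimple. The algebra $A_F$ is dual to a subcoalgebra of $C$ with coradical $\bigoplus_{s\in F}D_s$. Both ideals decrease as $F$ increases. Since the ideal $N_FJ_F$ contains $1-e_F$, it is dense in $N_F$. The coalgebra $C$ is said to be locally finite if $J_F/\overline{J_F^2}$ is finite dimensional for every finite $F$. By \cite[Lemma 1.2]{Io1}, this agrees with the terminology of Heyneman and Radford \cite{HR}.

\begin{lem}\label{Lcont}
Rational left $A$-modules form a torsion class if and only if, for every finite $F$, each $A$-linear map from $J_F$ to a rational module is continuous.
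\end{lem}
\begin{proof}
Let $\varphi$ be such a map. Then, $A/\Ker(\varphi)$ is an extension of two rational modules. If it is rational, then $\Ker(\varphi)$ is open. Conversely, if all such maps are continuous, Lemma \ref{Lext} gives $\Ext^1_A(A/J_F,E)=0$ for each injective comodule $E$. Every simple comodule is a direct summand of some $A/J_F$, and we apply Lemma \ref{Lshift}.
\end{proof}

The next lemma shows that a part of this continuity is automatic. A related statement for semisimple modules appears in \cite[Section 1]{Io1}.

\begin{lem}\label{Lsupp}
Let $\varphi:U\longrightarrow M$ be any $A$-linear map from a pseudocompact module to a rational module. Then, $N_F\varphi(U)=0$ for some finite $F$.
\end{lem}
\begin{proof}
Let $F$ be the set of all $s$ with $\varphi(e_sU)\neq 0$. For $s\in F$, choose $y_s\in e_sU$ with $\varphi(y_s)\neq 0$. Each open submodule of $U$ contains $e_sU$ for all but finitely many $s$. Hence, $y=\sum_{s\in F}y_s$ converges in $U$, and $e_s\varphi(y)=\varphi(y_s)\neq 0$ for all $s\in F$. Since $M$ is rational, $F$ must be finite. By (P3), the idempotent $1-e_F$ annihilates $\varphi(U)$. The annihilator of a rational module is a closed ideal, and so it contains $N_F$.
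\end{proof}

\begin{prop}\label{Pcrit}
Rational left $A$-modules form a torsion class if and only if the following conditions hold.

\smallskip
(1) The coalgebra $C$ is locally finite.

\smallskip
(2) For every finite $F$, each $A$-linear map from $J_F/N_FJ_F$ to a rational module vanishes on $N_F/N_FJ_F$.
\end{prop}
\begin{proof}
Suppose that rational modules form a torsion class. The module $J_F/\overline{J_F^2}$ is annihilated by $J_F$ and is therefore rational. By Lemma \ref{Lcont}, the ideal $\overline{J_F^2}$ is open, which gives (1). A map from $J_F$ to a rational module has closed kernel by the same lemma. If this kernel contains $N_FJ_F$, it contains its closure $N_F$. This gives (2).

\smallskip
Conversely, assume (1) and (2). We first note that each $J_F/N_F$ is finitely generated. Indeed, let $L$ be the left ideal generated by a finite subset of $J_F$ spanning $J_F/\overline{J_F^2}$. Then, $U=J_F/(L+N_F)$ is pseudocompact and $\mathfrak rU=J_FU$ is dense in $U$. By (P2), we get $U=0$.

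\smallskip
Now let $\varphi:J_{F'}\longrightarrow M$ be $A$-linear, with $F'$ finite and $M$ rational. By Lemma \ref{Lsupp}, there is a finite $F\supseteq F'$ such that $\varphi(N_FJ_F)=0$. By (2), we have $\varphi(N_F)=0$. The restriction of $\varphi$ to $J_F$ therefore factors through $J_F/N_F$ and is continuous by (P1). Since $J_F$ is open, $\varphi$ is continuous, and Lemma \ref{Lcont} completes the proof.
\end{proof}

In order to use this criterion, we need a supply of maps to rational modules.

\begin{lem}\label{Lnoeth}
Let $D$ be a coalgebra with finite dimensional coradical such that $R=D^*$ is left noetherian. Then, for any left $R$-module $H$ and any $0\neq h\in H$, there is an $R$-linear map $H\longrightarrow D$ which does not vanish on $h$.
\end{lem}
\begin{proof}
The comodule $D$ is injective in $\mathbf M^D$. By Lemma \ref{Lext} and Baer's criterion, it is injective in ${_R}\mathbf M$. Since the radical of $R$ is open, every simple $R$-module is rational and embeds in $D$. We map $Rh$ onto a simple submodule of $D$ and extend to $H$.
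\end{proof}

\begin{Thm}\label{Tnoeth}
Suppose that $C$ is locally finite and that $N_F=N_FJ_F$ for every finite $F$. Then, rational left $A$-modules form a torsion class. The converse holds if all the algebras $A_F$ are left noetherian.
\end{Thm}
\begin{proof}
The first statement is immediate from Proposition \ref{Pcrit}. For the converse, we combine Proposition \ref{Pcrit} with Lemma \ref{Lnoeth}, applied to the $A_F$-module $J_F/N_FJ_F$.
\end{proof}

\begin{cor}\label{Cacyc}
Suppose that all the algebras $A_F$ are finite dimensional. Then, rational left $A$-modules form a torsion class if and only if the product of any two open ideals is open. In particular, the property is left-right symmetric for such coalgebras.
\end{cor}
\begin{proof}
For open ideals $O$ and $O'$, the module $A/OO'$ is an extension of the rational modules $A/O'$ and $O'/OO'$. This gives necessity. Conversely, $J_F^2$ is open, so that $C$ is locally finite. The ideal $N_FJ_F$ is open as well. Being closed and dense in $N_F$, it equals $N_F$.
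\end{proof}

\subsection{Path coalgebras and the failure of symmetry}

Let $\Gamma$ be a quiver. We write $qp$ for the path $p$ followed by the path $q$. The path coalgebra $C=K\Gamma$ has the paths as a basis, with $\Delta(r)=\sum_{r=qp}q\otimes p$. Its dual $A$ is the complete path algebra, consisting of arbitrary formal linear combinations of paths. The set $\mathcal S$ is the set of vertices, and we take for $e_v$ the trivial path at $v$. Then, $N_F$ consists of the series supported on paths that visit a vertex outside $F$, while $J_F$ consists of the series in which no $e_v$ with $v\in F$ occurs. The algebra $A_F$ is the complete path algebra of the full subquiver on $F$, and we also regard it as a subalgebra of $e_FAe_F$. Local finiteness means that there are finitely many arrows between any two vertices.

\smallskip
The algebras $A_F$ are usually far from noetherian. Nevertheless, the same criterion holds.

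\begin{Thm}\label{Tpath}
Let $C$ be the path coalgebra of an arbitrary quiver. Then, rational left $A$-modules form a torsion class if and only if there are finitely many arrows between any two vertices and $N_F=N_FJ_F$ for every finite set $F$ of vertices.
\end{Thm}
\begin{proof}
Sufficiency is part of Theorem \ref{Tnoeth}. Suppose that rational modules form a torsion class. By Proposition \ref{Pcrit}, $C$ is locally finite. We fix $F$ and write $N=N_F$, $J=J_F$ and $H=N/NJ$. The $A_F$-module $J/N$ is the direct sum of the projective modules $A_F\alpha$, where $\alpha$ runs over the finitely many arrows with both ends in $F$. Hence, $H$ is a direct summand of $J/NJ$. By Proposition \ref{Pcrit}, $H$ has no nonzero rational quotient. We must show that $H=0$.

\smallskip
For $v\in F$, let $P_v$ be the countable set of paths that start at $v$ and stay in $F$. Let $Y_v$ be the right ideal of series supported on paths whose last arrow goes from a vertex outside $F$ to $v$. We cut each path occurring in $e_FN$ at the point where it enters $F$ for the last time. This gives an isomorphism
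\begin{equation}
\bigoplus_{v\in F}Y_v^{P_v}\longrightarrow e_FN\qquad\qquad (y_q)_{q\in P_v}\mapsto\sum_{q\in P_v}qy_q
\end{equation}
of $(A_F,A)$-bimodules, where $Y_v^{P_v}$ denotes the direct product. Since $(1-e_F)N\subseteq NJ$, we obtain
\begin{equation}
H=\bigoplus_{v\in F}H_v(P_v)\qquad\text{where}\qquad H_v(P):=Y_v^P/(Y_v^P)J
\end{equation}
We note that the vanishing of $H_v(P)$ depends only on the cardinality of $P$. If $P\subseteq P_v$ is closed under taking initial segments, the kernel of the projection $Y_v^{P_v}\longrightarrow Y_v^P$ is a sub-bimodule. In that case, $H_v(P)$ is a quotient of the $A_F$-module $H$.

\smallskip
For $P=\{e_v\}$, this quotient is annihilated by $J$. It is thus rational and hence zero. If $P_v$ is finite, it follows that $H_v(P_v)=0$.

\smallskip
If $P_v$ is infinite, then some path in $P_v$ visits a vertex twice. We follow such a path up to its first repeated vertex and let $\Gamma'$ be the subquiver traversed. Each vertex of $\Gamma'$ is the source of exactly one arrow of $\Gamma'$. Let $P$ be the infinite set of paths in $\Gamma'$ starting at $v$. Then, $H_v(P)$ is a module over the complete path algebra $R$ of $\Gamma'$, which is a quotient of $A_F$ by a closed ideal.

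\smallskip
We claim that $R$ is left noetherian. For a vertex $w$ of $\Gamma'$, there is exactly one path $p_m$ of each length $m$ starting at $w$. A nonzero element of $Re_w$ whose lowest term has length $m$ is of the form $up_m$ with $u$ a unit of $R$. Thus, the nonzero submodules of $Re_w$ are the cyclic modules $Rp_m$, which proves the claim. Since $H_v(P)$ has no nonzero rational quotient, Lemma \ref{Lnoeth} gives $H_v(P)=0$. As $P$ and $P_v$ are both countably infinite, we get $H_v(P_v)=0$.
\end{proof}

By Corollary \ref{Cacyc}, a quiver for which symmetry fails must have an oriented cycle. It turns out that a single loop is enough. Let $\Gamma_1$ be the quiver with vertices $u$, $v$, $b_1,b_2,\dots$ and arrows
\begin{equation}
\alpha_{n,1},\dots,\alpha_{n,n}:u\longrightarrow b_n\qquad\qquad \beta_n:b_n\longrightarrow v\qquad\qquad z:v\longrightarrow v
\end{equation}

\begin{Thm}\label{Tasym}
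Let $K$ be any field and let $C=K\Gamma_1$. Then,

\smallskip
(a) Rational left $A$-modules are not closed under extensions.

\smallskip
(b) Rational right $A$-modules are closed under extensions. In fact, the simple ones are of type $FP_\infty$, and the inclusion of left $C$-comodules into right $A$-modules is an $\infty$-embedding.

\smallskip
(c) Finite dimensional rational modules are closed under extensions on both sides. If $K$ is infinite, then $C$ is coreflexive.
\end{Thm}
\begin{proof}
(a) We take $F=\{u,v\}$. For $a\in A$, let $\mu_n(a)$ be the matrix whose $(j,i)$ entry is the coefficient of $z^j\beta_n\alpha_{n,i}$ in $a$, where $j\geq 0$ and $1\leq i\leq n$. Let $a\in N_F$ and $a'\in J_F$. Neither $e_v$ nor any power of $z$ occurs in $a$, and $e_u$ does not occur in $a'$. Hence, the only factorization contributing to the $(j,i)$ entry of $\mu_n(aa')$ is $(z^j\beta_n)(\alpha_{n,i})$, and $\mu_n(aa')$ has rank at most one. It follows that for any element of $N_FJ_F$, the ranks of its matrices $\mu_n$ are bounded independently of $n$. On the other hand, the element
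\begin{equation}
\xi=\sum_{n\geq 1}\sum_{i=1}^nz^i\beta_n\alpha_{n,i}\in N_F
\end{equation}
has $\mu_n(\xi)$ of rank $n$. Thus, $N_F\neq N_FJ_F$ and Theorem \ref{Tpath} applies.

\smallskip
(b) The simple rational right modules are the $e_wA/e_w\mathfrak r$, for $w$ a vertex. Set $\beta=\sum_n\beta_n$ and $f=\sum_ne_{b_n}$. Sorting paths by their last arrow, we find
\begin{equation}
e_u\mathfrak r=0\qquad e_{b_n}\mathfrak r=\bigoplus_{i=1}^n\alpha_{n,i}A\cong (e_uA)^n\qquad e_v\mathfrak r=zA\oplus\beta A\cong e_vA\oplus fA
\end{equation}
These are finitely generated projective modules, and so the simple modules are of type $FP_\infty$. We now apply Proposition \ref{PFP} to the opposite coalgebra.

\smallskip
(c) The first statement follows from (b) by linear duality. For the second, it remains to show that a finite dimensional simple $A$-module $S$ is rational. It is a module over $A/\mathfrak r=K^{\mathcal S}$, where $\mathcal S$ is countable. Choose $x\in K^{\mathcal S}$ with distinct coordinates and a nonzero polynomial $g$ such that $g(x)S=0$. Only finitely many coordinates of $g(x)$ vanish. Hence, the annihilator of $S$ is open.
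\end{proof}

\begin{rem}
\emph{Theorem \ref{Tasym} answers \cite[Questions 1 and 2]{Io1}. By \cite[Theorem 3.7]{Io1}, it also shows that $\Ext^1_A(S,E)\neq 0$ for a simple comodule $S$ and an indecomposable injective comodule $E$ over a locally finite, and even coreflexive, coalgebra. This answers the two open questions in \cite[Section 2]{Io2}.}
\end{rem}

\section{Contramodules as modules over the dual algebra}

A right $C$-contramodule is a vector space $P$ with an associative and unital contraaction $\Hom_K(C,P)\longrightarrow P$. We follow the conventions of \cite[Section 5]{BBR}. The category $\Ctr$ is abelian, and its projective objects are the direct summands of the free contramodules $T_C(V)=\Hom_K(C,V)$. Restricting the contraaction to $A\otimes P$ defines the exact functor $\Theta_C$, which we usually omit from the notation. With our choice of product on $A$, the resulting action is a left action. On $T_C(V)$, it is given by $(ap)(c)=\sum a(c_1)p(c_2)$. We write $\Hom^C$ for morphisms of contramodules.

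\smallskip
We need Positselski's Nakayama lemma \cite[Section A.2]{P1}: a nonzero contramodule has a nonzero quotient which is a contramodule over a simple subcoalgebra. We will use it in the following form:
\begin{equation}\label{nak}
P\in\Ctr\text{ and }S\otimes_AP=0\text{ for all simple rational right modules }S\quad\Longrightarrow\quad P=0
\end{equation}

For a right comodule $Y$, each $l\in Y^*$ determines a morphism of comodules $\tilde l:Y\longrightarrow C$, $y\mapsto\sum l(y_0)y_1$. The dual $Y^*$ is a right $A$-module, and we have a natural map
\begin{equation}
\theta_Y:Y^*\otimes_AT_C(V)\longrightarrow \Hom_K(Y,V)\qquad\qquad l\otimes p\mapsto p\circ\tilde l
\end{equation}
which is bijective if $Y=C^r$ with $r$ finite. The next result is an analogue of the finiteness criterion of Bieri and Eckmann \cite{BE}, with free contramodules in place of direct products.

\begin{lem}\label{LBE}
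Let $Y$ be a right comodule and let $n\geq 0$. Then, $Y^*$ is of type $FP_{n+1}$ if and only if, for every vector space $V$, the map $\theta_Y$ is bijective and $\Tor_i^A(Y^*,T_C(V))=0$ for $1\leq i\leq n$.
\end{lem}
\begin{proof}
By duality, $Y^*$ is finitely generated if and only if $Y$ embeds in some $C^r$. We claim that this happens if and only if $\theta_Y$ is surjective for all $V$. If $Y\subseteq C^r$, surjectivity follows from that of $\Hom_K(C^r,V)\longrightarrow \Hom_K(Y,V)$. Conversely, taking $V=Y$, we can write $id_Y=\sum_{j=1}^rp_j\circ\tilde l_j$. Then, $(\tilde l_1,\dots,\tilde l_r)$ embeds $Y$ in $C^r$.

\smallskip
We may therefore assume that there is an exact sequence $0\longrightarrow Y\longrightarrow C^r\longrightarrow Y'\longrightarrow 0$. By Schanuel's lemma, $Y^*$ is of type $FP_{n+1}$ if and only if $Y'^*$ is of type $FP_n$. We tensor the dual sequence with $P=T_C(V)$ and compare the result with the exact sequence obtained by applying $\Hom_K(-,V)$. Since $\theta_{C^r}$ is bijective, we get
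\begin{equation*}
\Ker(\theta_Y)\cong \Coker(\theta_{Y'})\qquad \Tor_1^A(Y^*,P)\cong \Ker(\theta_{Y'})\qquad \Tor^A_{i+1}(Y^*,P)\cong \Tor_i^A(Y'^*,P)\quad(i\geq 1)
\end{equation*}
The case $n=0$ now follows from the claim applied to $Y'$, and the general case follows by induction.
\end{proof}

\begin{Thm}\label{Tcontra}
Let $C$ be any coalgebra and let $0\leq n\leq\infty$. Then, $\Theta_C:\Ctr\longrightarrow {_A}\mathbf M$ is an $n$-embedding if and only if every simple rational right $A$-module is of type $FP_{n+1}$. In particular, $\Theta_C$ is fully faithful if and only if every open right ideal of $A$ is finitely generated.
\end{Thm}
\begin{proof}
We may suppose that $n$ is finite. Let $P=T_C(V)$, and let $S=Y^*$ with $Y$ a simple right comodule. The unit $V\longrightarrow P$ induces a map $\iota:S\otimes V\longrightarrow S\otimes_AP$, and $\theta_Y\circ\iota$ is the usual isomorphism $Y^*\otimes V\cong \Hom_K(Y,V)$. Thus, $\iota$ is bijective if and only if $\theta_Y$ is.

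\smallskip
Suppose that $\Theta_C$ is an $n$-embedding. The dual $S^*$ of the left comodule $S$ is a right contramodule, and
\begin{equation}
\Ext^i_A(P,S^*)\cong \Tor_i^A(S,P)^*
\end{equation}
Since $P$ is projective in $\Ctr$, these spaces vanish for $1\leq i\leq n$. The dual of $\iota$ is the restriction map from $\Hom_A(P,S^*)=\Hom^C(P,S^*)$ to $\Hom_K(V,S^*)$, which is bijective. By Lemma \ref{LBE}, $S$ is of type $FP_{n+1}$.

\smallskip
Conversely, suppose that each $S$ is of type $FP_{n+1}$. For a free module $G=A\otimes W$, we set $\widehat G=T_C(W)$, so that $\Hom^C(\widehat G,Q)=\Hom_A(G,Q)$ for any contramodule $Q$. This makes $G\mapsto\widehat G$ a functor on free modules. By Lemma \ref{LBE}, the natural map $S\otimes_AG\longrightarrow S\otimes_A\widehat G$ is bijective. A free resolution $G_\bullet\longrightarrow P$ in ${_A}\mathbf M$ now gives a complex of projective contramodules
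\begin{equation}
Z_\bullet=(\ \cdots\longrightarrow\widehat G_1\longrightarrow\widehat G_0\longrightarrow P\longrightarrow 0\ )
\end{equation}
with $P$ in degree $-1$. Again by Lemma \ref{LBE}, each $S\otimes_AZ_\bullet$ is exact in degrees $\leq n$.

\smallskip
Let $Z'_j$ be the kernel of $Z_j\longrightarrow Z_{j-1}$. We show by induction that $Z_{j+1}\longrightarrow Z'_j$ is a split epimorphism for $-1\leq j\leq n$. If this is known in lower degrees, then $Z_j'$ is a direct summand of $Z_j$, and $S\otimes_AZ_j'$ is the space of cycles of $S\otimes_AZ_\bullet$ in degree $j$. The cokernel of $Z_{j+1}\longrightarrow Z_j'$ is therefore annihilated by every functor $S\otimes_A-$, and it vanishes by \eqref{nak}. The map splits because $Z_j'$ is projective.

\smallskip
It follows that $\Hom^C(Z_\bullet,Q)$ is exact in degrees $\leq n$ for every contramodule $Q$. This complex is $\Hom^C(P,Q)\longrightarrow \Hom_A(G_\bullet,Q)$. Hence,
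\begin{equation}
\Hom^C(P,Q)=\Hom_A(P,Q)\qquad\qquad \Ext^i_A(P,Q)=0\quad(1\leq i\leq n)
\end{equation}
Every contramodule is the cokernel of a map of free ones, and so $\Theta_C$ is fully faithful. By Lemma \ref{Lshift}(a), it is an $n$-embedding.

\smallskip
Finally, the simple rational right modules are finitely presented if and only if all finite dimensional rational right modules are, i.e., if and only if the open right ideals are finitely generated.
\end{proof}

The following result was proved in \cite[Theorem 1.1]{P4} for $i\leq n-2$, and for $i=n-1$ if $Q$ is separated. The remaining case was left open there.

\begin{cor}
Let $C$ be conilpotent, let $n\geq 1$, and suppose that $\Ext^i_C(K,K)$ is finite dimensional for $i\leq n$. Then, $\Ext^i_{\Ctr}(P,Q)\cong \Ext^i_A(P,Q)$ for all contramodules $P$, $Q$ and all $i\leq n-1$.
\end{cor}
\begin{proof}
The $i$-th term of a minimal injective resolution of the unique simple comodule $K$ is $\Ext^i_C(K,K)\otimes C$. Dualizing, we see that $K$ is of type $FP_n$, and Theorem \ref{Tcontra} applies.
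\end{proof}

We also note that for the coalgebra of Theorem \ref{Tasym}, the functor $\Theta_C$ is an $\infty$-embedding although $I_C$ is not a $1$-embedding. Thus, the equivalence between the two comparison problems found in \cite{P4} does not extend to general coalgebras.

\section{Higher extensions of comodules}

In this section, $K$ is a finite field and $C=K\Gamma_2$, where $\Gamma_2$ has vertices $0,1,2,\dots$, has $n$ arrows from $0$ to $n$ for each $n\geq 1$, and has no other arrows. Its indecomposable injective right comodules are finite dimensional, i.e., $C$ is left semiperfect. We have $A=Ke_0\oplus U\oplus B$, where
\begin{equation}
B:=A(1-e_0)=\prod_{n\geq 1}K\qquad\qquad U:=(1-e_0)Ae_0=\prod_{n\geq 1}U_n\qquad\qquad U_n:=K^n
\end{equation}
For vector spaces $M_1,M_2,\dots$, we let $B$ act coordinatewise on $\bigoplus_nM_n$.

\begin{prop}\label{Pred}
The functor $I_C$ is a $1$-embedding. For $m\geq 2$, it is an $m$-embedding if and only if $\Ext^i_B(U,\bigoplus_nM_n)=0$ for $1\leq i\leq m-1$ and all vector spaces $M_n$.
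\end{prop}
\begin{proof}
All paths have length at most one. Hence, $N_F=(1-e_F)A+A(1-e_F)=N_FJ_F$, and the first statement follows from Theorem \ref{Tpath}. For $n\geq 1$, the simple module $S_n=Ae_n$ is projective. The remaining simple rational module is $S_0=Ae_0/U$. A free resolution of $U$ over the quotient algebra $B=A/Ae_0$ is also a projective resolution over $A$. For rational $M$ and $i\geq 1$, it follows that
\begin{equation}
\Ext^{i+1}_A(S_0,M)\cong \Ext^i_A(U,M)\cong \Ext^i_B\Big(U,\bigoplus_{n\geq 1}e_nM\Big)
\end{equation}
The condition is now sufficient by Lemma \ref{Lshift}. It is necessary because each $\bigoplus_nM_n$ is rational and because path coalgebras are hereditary, i.e., $\Ext^j$ vanishes in $\mathbf M^C$ for $j\geq 2$.
\end{proof}

\subsection{Extensions under the continuum hypothesis}

\begin{prop}\label{PCH}
Assume the continuum hypothesis. Then, $\Ext^1_B(U,\bigoplus_nK)\neq 0$.
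\end{prop}
\begin{proof}
Let $\bar B=B/\bigoplus_nK$. Every $B$-linear map $h:U\longrightarrow B$ is given by a sequence of linear forms on the spaces $U_n$. We write $\bar h:U\longrightarrow\bar B$ for its reduction. By the long exact sequence, it suffices to find a $B$-linear map $U\longrightarrow \bar B$ which is not of the form $\bar h$.

\smallskip
We enumerate $U=\{y_\alpha\}_{\alpha<\omega_1}$ and $\Hom_B(U,B)=\{g_\alpha\}_{\alpha<\omega_1}$. We will construct $v_\alpha\in U$ and $h_\alpha\in \Hom_B(U,B)$ such that $\bar h_\alpha(v_\alpha)\neq\bar g_\alpha(v_\alpha)$ and such that, for $\beta<\alpha$, the maps $\bar h_\alpha$ and $\bar h_\beta$ agree on $\{y_\gamma,v_\gamma\mid\gamma\leq\beta\}$.

\smallskip
At stage $\alpha$, we list $\{0\}\cup\{y_\gamma,v_\gamma\mid\gamma<\alpha\}$ as $u^1,u^2,\dots$, allowing repetitions. Let $t^l\in B$ represent the value already assigned to $u^l$ (with $t^l=0$ if $u^l=0$). Let $j(n)$ be the largest integer $0\leq j<n$ for which some linear form on $U_n$ takes $u_n^l$ to $t_n^l$ for all $l\leq j$. Any finitely many of the assigned values are realized by a single map of the form $\bar h$. Hence, $j(n)$ tends to infinity. As $j(n)<\dim U_n$, we can choose the $n$-th coordinate of $v_\alpha$ outside the span of $u_n^1,\dots,u_n^{j(n)}$. We then choose the $n$-th component of $h_\alpha$ so that it takes $u_n^l$ to $t_n^l$ for $l\leq j(n)$ and differs from that of $g_\alpha$ on $(v_\alpha)_n$. This completes the construction.

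\smallskip
For each $u\in U$, the value $\bar h_\alpha(u)$ is eventually constant. These eventual values define a $B$-linear map $U\longrightarrow\bar B$ which differs from each $\bar g_\alpha$ at $v_\alpha$.
\end{proof}

\subsection{Extensions after adding Cohen reals}

We fix a cardinal $\kappa\geq\beth_\omega$ in a ground model of ZFC and force with the finite partial functions from $\kappa\times\omega$ to $K$. This adds $\kappa$ Cohen reals and preserves cardinals (see, for instance, \cite{Je}). Let $G$ be the generic filter. Unless otherwise stated, we work in the generic extension. In the ground model, we define
\begin{equation}
\lambda_0:=\aleph_1\qquad\qquad\lambda_i:=\beth_{2i+1}(\lambda_{i-1})^+
\end{equation}
These cardinals are regular and smaller than $\kappa$. By the Erd\H os--Rado theorem, every coloring in the ground model of the $(2i+2)$-element subsets of $\lambda_i$ with countably many colors has a homogeneous set of cardinality $\lambda_{i-1}^+$.

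\smallskip
We fix $r\geq 1$ and set
\begin{equation}
X_n:=U_n^r\qquad\qquad X:=U^r=\prod_{n\geq 1}X_n\qquad\qquad \mathbb T:=\{(n,x)\mid n\geq 1,\ x\in X_n\}
\end{equation}
Cutting $\omega$ into consecutive blocks of lengths $r,2r,3r,\dots$ and passing to a dense set, we may regard conditions as finite partial functions $p$ on pairs $(\alpha,n)$, with $p(\alpha,n)\in X_n$. The filter $G$ then gives distinct elements $w^\alpha\in X$ for $\alpha<\kappa$, which we call the generic points.

\smallskip
By a complex, we mean a family of finite subsets of $X$, called simplices, which contains $\emptyset$ and is closed under subsets. For $Z\subseteq X$, we denote by $\langle Z\rangle$ the complex of all finite subsets of $Z$. A complex is $d$-partite if its vertex set is divided into $d$ classes and each simplex has at most one vertex in each class. The following partition property is a variant of those in \cite{BHL}, \cite{Ban} and \cite{LZ}, and is proved by the same method of higher dimensional $\Delta$-systems.

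\begin{lem}\label{Lforce}
Let $i\geq 1$, let $Y$ be a set of at least $\lambda_i$ generic points, and let $c$ be a function from the $(i+1)$-element subsets of $Y$ to $\mathbb N$. Then, there exist $k\in\mathbb N$ and an $(i+1)$-partite complex $\Sigma\subseteq\langle Y\rangle$ with classes $W_0,\dots,W_i$ such that

\smallskip
(1) $c(\sigma)<k$ for every $\sigma\in\Sigma$ with $i+1$ vertices.

\smallskip
(2) If $L\subseteq\Sigma$ is a finite family of simplices disjoint from $W_j$ and $(n,x)\in\mathbb T$ with $n\geq k$, then at least $\lambda_{i-1}$ points $w\in W_j$ satisfy $w_n=x$ and $\tau\cup\{w\}\in\Sigma$ for all $\tau\in L$.
\end{lem}
\begin{proof}
We identify generic points with their indices, set $\mu=\lambda_{i-1}$, and argue in the ground model. Let $p$ force the hypotheses for names $\dot Y$ and $\dot c$. It suffices to find an extension of $p$ that forces the conclusion. For at least $\lambda_i$ ordinals $\alpha$, there is a condition $q_\alpha\supseteq p$ forcing $\alpha\in\dot Y$. By the $\Delta$-system lemma, we can keep $\lambda_i$ of these ordinals for which the $q_\alpha$ are pairwise compatible. For each set $b$ of $i+1$ such ordinals, we choose $p_b\supseteq\bigcup_{\alpha\in b}q_\alpha$ deciding $\dot c(b)$. We list $\dom(p_b)$ without repetitions as $s_b(1),\dots,s_b(l_b)$.

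\smallskip
We color an increasing $(2i+2)$-tuple by recording the following data for all its $(i+1)$-element subtuples $b$ and $b'$: the value decided for $\dot c(b)$, the number $l_b$, the second coordinates of the $s_b(e)$, the values $p_b(s_b(e))$, and the set of pairs $(e,e')$ with $s_b(e)=s_{b'}(e')$. There are countably many colors. Inside a homogeneous set of order type $\mu^+$, we choose blocks $H_0<\dots<H_i$, each of order type $\mu$. By a transversal, we mean a tuple $b=(b_0,\dots,b_i)$ with $b_j\in H_j$. For transversals, the first four items above do not depend on $b$. We write $x_e$ for $p_b(s_b(e))$, and we choose $k$ larger than the value of $\dot c(b)$ and all the second coordinates. Further, the truth of $s_b(e)=s_{b'}(e')$ depends only on $e$, $e'$ and the relative order of $b_j$ and $b_j'$ for each $j$.

\smallskip
We say that $e$ ignores $j$ if $s_b(e)$ is unchanged whenever $b_j$ alone is changed. We claim that
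\begin{equation}\label{canon}
s_b(e)=s_{b'}(e')\quad\Longrightarrow\quad e\text{ ignores every }j\text{ with }b_j\neq b_j',\text{ and }e=e'
\end{equation}
Indeed, suppose that $b_j<b_j'$, the other case being symmetric. Choose $\gamma<\gamma'<\delta$ in $H_j$. The equality persists if we replace $b_j'$ by $\delta$ and $b_j$ by either $\gamma$ or $\gamma'$. We thus find two transversals which differ only at $j$ and give the same value of $s_\bullet(e)$. By homogeneity, $e$ ignores $j$. Changing one coordinate at a time, we then obtain $s_{b'}(e)=s_b(e)=s_{b'}(e')$, whence $e=e'$.

\smallskip
Let $D_e$ be the set of indices not ignored by $e$. If $\tau$ is a subset of a transversal and meets $H_j$ for each $j\in D_e$, then $s_\tau(e):=s_b(e)$ does not depend on the transversal $b\supseteq\tau$. Let $p_\tau$ be the condition consisting of the pairs $(s_\tau(e),x_e)$ for all $e$ such that $s_\tau(e)$ is defined. Then, $p_\tau$ increases with $\tau$ and has its previous meaning when $\tau$ is a transversal. Applying \eqref{canon} to two disjoint transversals gives $p\subseteq p_\emptyset$. Applying it to two transversals meeting only in $\alpha$ gives $q_\alpha\subseteq p_{\{\alpha\}}$.

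\smallskip
Suppose now that $p_\emptyset\in G$. We set $\Sigma=\{\tau\mid p_\tau\in G\}$ and let $W_j$ be the set of its vertices in $H_j$. Then, $\Sigma\subseteq\langle Y\rangle$ and (1) holds. Let $L$, $j$ and $(n,x)$ be as in (2), where we may assume that $\emptyset\in L$. For $\beta\in H_j$, we set
\begin{equation}
r_\beta:=\{((\beta,n),x)\}\cup\bigcup_{\tau\in L}\big(p_{\tau\cup\{\beta\}}\setminus p_\tau\big)
\end{equation}
The pairs in the last union come from indices $e$ with $j\in D_e$. By \eqref{canon} and the choice of $k$, each $r_\beta$ is a condition and their domains are pairwise disjoint. Since $L$ is finite, the family $\{r_\beta\}$ lies in the ground model. We divide $H_j$ there into $\mu$ infinite sets. By genericity, each of them contains some $\beta$ with $r_\beta\in G$. This proves (2).
\end{proof}

We now introduce the cochains to which this lemma will be applied. A coefficient system is a family $M=\{M_t\}_{t\in\mathbb T}$ of vector spaces. For a finite set $\sigma\subseteq X$, we set
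\begin{equation}
[\sigma]:=\{(n,x)\in\mathbb T\mid u_n=x\text{ for all }u\in\sigma\}\qquad\qquad M(\sigma):=\bigoplus_{t\in[\sigma]}M_t
\end{equation}
Thus, $[\emptyset]=\mathbb T$ and $[u]:=[\{u\}]$ is the graph of $u$. For $\sigma\subseteq\sigma'$, we have a projection $M(\sigma)\longrightarrow M(\sigma')$. For a complex $\Sigma$, we let $H^m(\Sigma;M)$ be the cohomology of the augmented alternating cochain complex
\begin{equation}
\mathsf C^m(\Sigma;M):=\prod_{\sigma\in\Sigma,\ |\sigma|=m+1}M(\sigma)\qquad(m\geq -1)
\end{equation}
We write $M|\rho$ for the system obtained from $M$ by replacing $M_t$ with zero for $t\notin[\rho]$, so that $(M|\rho)(\sigma)=M(\rho\cup\sigma)$.

\begin{lem}\label{Lfilt}
Let $\Sigma$ be a complex and let $W\subseteq X$. For $\rho\in\Sigma$ with $\rho\subseteq W$, let $\Lk(\rho)$ be the complex of all $\sigma$ disjoint from $W$ such that $\rho\cup\sigma\in\Sigma$. Let $\mathsf F^p\subseteq \mathsf C^\bullet(\Sigma;M)$ be the subcomplex of cochains that vanish on simplices with fewer than $p$ vertices in $W$. If $H^{m-|\rho|}(\Lk(\rho);M|\rho)=0$ for all such $\rho$ with $|\rho|\geq p$, then $H^m(\mathsf F^p)=0$.
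\end{lem}
\begin{proof}
Up to signs, $\mathsf F^q/\mathsf F^{q+1}$ is the product of the complexes $\mathsf C^{\bullet-q}(\Lk(\rho);M|\rho)$ with $|\rho|=q$. Since $\mathsf F^q$ vanishes in degree $m$ for $q>m+1$, the result follows by descending induction on $q$.
\end{proof}

We say that $Z\subseteq X$ is $i$-large for $M$ if it contains at least $\lambda_i$ generic points and every $t$ with $M_t\neq 0$ lies in $[u]$ for some $u\in Z$. Such a set is also $i$-large for each $M|\rho$.

\begin{prop}\label{Pvan}
Let $i\geq 0$. If $Z$ is $i$-large for $M$, then $H^m(\langle Z\rangle;M)=0$ for all $m\leq i$.
\end{prop}
\begin{proof}
We use induction on $i$, for all $Z$ and $M$ at once. The graphs of the members of $Z$ cover the support of $M$. Hence, $H^{-1}=0$, and a $0$-cocycle is the same as an element $f\in\prod_tM_t$ whose support meets each of these graphs in a finite set. The support of $f$ is a subset of the countable set $\mathbb T$, and so it lies in the extension generated by countably many generic points. If it were infinite, the graph of any other generic point would meet it in an infinite set. Since $Z$ contains uncountably many generic points, $f$ has finite support. This proves the case $i=0$.

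\smallskip
Let $i\geq 1$ and let $\zeta$ be an $i$-cocycle on $\langle Z\rangle$. By induction, we only need to show that $\zeta$ is a coboundary. Let $c(\sigma)$ be an upper bound for the first coordinates of the points in the support of $\zeta(\sigma)$. We apply Lemma \ref{Lforce} to the generic points in $Z$ and obtain $k$ and $\Sigma$. For a system supported at a single point $t$, the cochains of $\langle Z\rangle$ are the usual augmented cochains of the nonempty full simplex on $\{u\in Z\mid t\in[u]\}$, which are acyclic. Splitting off finitely many such summands, we may assume that $M_{(n,x)}=0$ for $n<k$. Then, $\zeta$ vanishes on $\Sigma$.

\smallskip
We call a $d$-partite complex $\Lambda$ rich for a system $M'$ if the following holds: for each class $W$ and each finite family $L\subseteq\Lambda$ of simplices disjoint from $W$, the set of $w\in W$ such that $\tau\cup\{w\}\in\Lambda$ for all $\tau\in L$ is $(i-1)$-large for $M'$. By Lemma \ref{Lforce}(2), $\Sigma$ is rich for $M$. If $\Lambda$ is rich with $d\geq 1$ and last class $W$, we set
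\begin{equation}
W_\tau:=\{w\in W\mid\tau\cup\{w\}\in\Lambda\}\qquad\Lambda^+:=\{\tau\cup\sigma\mid\tau\in\Lambda,\ \tau\cap W=\emptyset,\ \sigma\in\langle W_\tau\rangle\}
\end{equation}
Then, $\Lambda^+$ is a complex containing $\langle W\rangle$, and $\Lambda$ consists of its simplices with at most one vertex in $W$. We claim that for $1\leq d\leq i+1$,

\smallskip
(A) $H^m(\Lambda;M')=0$ for $m\leq d-2$.

\smallskip
(B) $H^{d-1}(\Lambda^+;M')\longrightarrow H^{d-1}(\Lambda;M')$ is injective.

\smallskip
We prove this by induction on $d$, noting that (A) is trivially true for $d=0$. First, we apply Lemma \ref{Lfilt} to $\Lambda^+$ and the complement of $W$, with $p=0$. The links are the complexes $\langle W_\tau\rangle$, and each $W_\tau$ is $(i-1)$-large. By the induction hypothesis on $i$, we get
\begin{equation}\label{plus}
H^m(\Lambda^+;M')=0\qquad(m\leq i-1)
\end{equation}
Next, we apply Lemma \ref{Lfilt} to $\Lambda^+$ and $W$, with $p=2$. The link of a nonempty $\rho\subseteq W$ consists of all $\tau$ disjoint from $W$ with $\tau\cup\{w\}\in\Lambda$ for each $w\in\rho$. It is $(d-1)$-partite. It is also rich: to check the condition for a family $L$, we use the richness of $\Lambda$ for the family of all $\tau\cup\{w\}$ with $\tau\in L\cup\{\emptyset\}$ and $w\in\rho$. By (A) for $d-1$, its cohomology with coefficients in $M'|\rho$ vanishes in degrees $\leq d-3$. Hence, $H^m(\mathsf F^2)=0$ for $m\leq d-1$. As $\mathsf F^2$ is the kernel of the surjective restriction from $\Lambda^+$ to $\Lambda$, the long exact sequence gives (B). Together with \eqref{plus}, it also gives (A).

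\smallskip
We now take $\Lambda=\Sigma$ and $d=i+1$. By (B), the cocycle $\zeta$ is a coboundary on $\Sigma^+\subseteq\langle Z\rangle$, and hence on $\langle W\rangle$. Finally, we apply Lemma \ref{Lfilt} to $\langle Z\rangle$ and the complement of $W$, with $p=1$ and $m=i$. All the links are equal to $\langle W\rangle$, and $W$ is $(i-1)$-large. It follows that $H^i(\langle Z\rangle;M)\longrightarrow H^i(\langle W\rangle;M)$ is injective. Thus, $\zeta$ is a coboundary.
\end{proof}

It remains to pass from these cochains to the module $U$. For this, we use a functorial resolution of Mac\,Lane and Breen--Deligne type.

\begin{prop}\label{PCohen}
In the generic extension, $\Ext^i_B(U,\bigoplus_nM_n)=0$ for all $i\geq 1$ and all vector spaces $M_n$.
\end{prop}
\begin{proof}
We write $K[-]$ for the vector space with a given basis. For $r\geq 0$, let $B[U^r]$ be the $B$-submodule of $\prod_nK[U_n^r]$ generated by the sequences of basis vectors $(u_n)_n$ with $u\in U^r$. We first show that
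\begin{equation}\label{acyc}
\Hom_B\Big(B[U^r],\bigoplus_nM_n\Big)=\bigoplus_n\Hom_K(K[U_n^r],M_n)\qquad \Ext^i_B\Big(B[U^r],\bigoplus_nM_n\Big)=0\quad(i\geq 1)
\end{equation}
This is clear for $r=0$, where $B[U^0]=B$. Let $r\geq 1$ and $X=U^r$. For nonempty finite $\sigma\subseteq X$, let $\varepsilon_\sigma\in B$ be the characteristic function of the set of $n$ at which all members of $\sigma$ agree. The projective modules $\bigoplus_{|\sigma|=m+1}B\varepsilon_\sigma$, for $m\geq 0$, form a chain complex under the simplicial differential.

\smallskip
Its subcomplex on the subsets of a finite set $Z\subseteq X$ is a product over $n$. The $n$-th factor is the chain complex of the disjoint union of the full simplices on the fibers of $Z\longrightarrow X_n$. Hence, this subcomplex resolves $\prod_nK[Z_n]$, where $Z_n$ is the image of $Z$ in $X_n$. Taking the union over $Z$, we obtain a projective resolution of $B[X]$. Applying $\Hom_B(-,\bigoplus_nM_n)$ to it gives the part of $\mathsf C^\bullet(\langle X\rangle;M)$ in degrees $\geq 0$, where $M_{(n,x)}=M_n$. Since $X$ is $i$-large for every $i$, \eqref{acyc} follows from Proposition \ref{Pvan}.

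\smallskip
Now consider the category of all functors from finite dimensional $K$-vector spaces to $K$-vector spaces. The functors $V\mapsto K[V^r]$ are finitely generated projective generators, and the identity functor is a quotient of $V\mapsto K[V]$. Since $K$ is finite, subfunctors of finitely generated functors are finitely generated, by the theorem of Putman--Sam \cite{PS} and Sam--Snowden \cite{SS}. Hence, there is a functorial resolution $\mathsf P_\bullet(V)\longrightarrow V$ in which each term is a finite direct sum of functors $K[V^r]$. By Yoneda's lemma, its differentials are linear combinations of maps induced by matrices over $K$. The same formulas define a complex for infinite dimensional $V$, which is a resolution by passage to the direct limit.

\smallskip
Replacing each $K[V^r]$ by $B[U^r]$, we obtain a subcomplex $\mathsf Q_\bullet\subseteq\prod_n\mathsf P_\bullet(U_n)$, augmented to $U$. We claim that it is a resolution. The maximal ideals of $B$ correspond to ultrafilters $\mathcal U$ on the positive integers. Localization at such an ideal takes $B$ to $K$ and takes a product $\prod_nV_n$ to the ultraproduct. In particular, it takes $U$ to the ultraproduct $U_{\mathcal U}$. It takes $B[U^r]$ to $K[U_{\mathcal U}^r]$, because finitely many sequences with distinct classes in $U_{\mathcal U}^r$ give distinct basis vectors for $\mathcal U$-almost all $n$. Every localization of $\mathsf Q_\bullet\longrightarrow U$ is therefore of the form $\mathsf P_\bullet(U_{\mathcal U})\longrightarrow U_{\mathcal U}$, which proves the claim.

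\smallskip
By \eqref{acyc}, the resolution $\mathsf Q_\bullet$ computes the groups $\Ext^i_B(U,\bigoplus_nM_n)$. Since its terms are finite sums, these groups are the cohomology of $\bigoplus_n\Hom_K(\mathsf P_\bullet(U_n),M_n)$, which vanishes in positive degrees.
\end{proof}

\begin{Thm}\label{Tind}
Let $K$ be a finite field and let $C=K\Gamma_2$. Then, rational left $C^*$-modules form a torsion class, and

\smallskip
(a) Under the continuum hypothesis, $I_C$ is not a $2$-embedding.

\smallskip
(b) After adding at least $\beth_\omega$ Cohen reals to any model of ZFC, $I_C$ is an $\infty$-embedding.

\smallskip
In particular, if ZFC is consistent, it neither proves nor refutes that $D^b(\mathbf M^C)\longrightarrow D^b({_{C^*}}\mathbf M)$ is fully faithful.
\end{Thm}
\begin{proof}
We combine Proposition \ref{Pred} with Proposition \ref{PCH} and Proposition \ref{PCohen}.
\end{proof}

\section{Comodules and contramodules over coalgebra representations}

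We return to an arbitrary field $K$. Let $\mathscr X$ be a small category and let $\mathcal C:\mathscr X\longrightarrow Coalg$ be a functor. For $\alpha\in\mathscr X(x,y)$, we write $\alpha^*$ and $\alpha_\bullet$ for the functors that regard a $\mathcal C_x$-comodule or contramodule as one over $\mathcal C_y$, and $\alpha^\bullet$ for the left adjoint of $\alpha_\bullet$. In the terminology of \cite{BBR}, a cis-comodule consists of comodules $\mathcal M_x$ with morphisms $\alpha^*\mathcal M_x\longrightarrow\mathcal M_y$, and a trans-contramodule consists of contramodules $\mathcal M_x$ with morphisms $\mathcal M_y\longrightarrow\alpha_\bullet\mathcal M_x$. In both cases, the morphisms are compatible with identities and composition. Using left $\mathcal C_x^*$-modules instead, we obtain the trans-modules and the cis-modules, respectively, over the dual representation $\mathcal C^*$. Applying \eqref{two} pointwise gives the exact functors
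\begin{equation}
I_{\mathcal C}:Com^{cs}\text{-}\mathcal C\longrightarrow\mathcal C^*\text{-}Mod^{tr}\qquad\qquad\Theta_{\mathcal C}:Cont^{tr}\text{-}\mathcal C\longrightarrow\mathcal C^*\text{-}Mod^{cs}
\end{equation}
of \cite[Section 7.2]{BBR}, up to the convention for the side on which $\mathcal C_x^*$ acts on contramodules.

\begin{Thm}\label{Trep}
Let $\mathcal C:\mathscr X\longrightarrow Coalg$ be any representation and let $0\leq n\leq\infty$. Then,

\smallskip
(a) $I_{\mathcal C}$ is an $n$-embedding if and only if each $I_{\mathcal C_x}$ is an $n$-embedding.

\smallskip
(b) $\Theta_{\mathcal C}$ is an $n$-embedding if and only if, for each $x\in Ob(\mathscr X)$, the simple rational right $\mathcal C_x^*$-modules are of type $FP_{n+1}$.
\end{Thm}
\begin{proof}
(a) Evaluation at $x$ is exact and has the exact left adjoint given by $ex_x(L)_y=\bigoplus_{\alpha\in\mathscr X(x,y)}\alpha^*L$. The same formula gives the left adjoint for trans-modules, and $I_{\mathcal C}$ is compatible with these adjunctions. The functors $ex_x$ provide generators, and so both categories are Grothendieck categories. The comparison map on $\Ext^i$ for the pair $(ex_x(L),\mathcal M)$ is identified with the one for $(L,\mathcal M_x)$. Since any $\mathcal C_x$-comodule $M$ is a direct summand of $ex_x(M)_x$, the condition is necessary.

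\smallskip
Conversely, let $\mathcal E$ be an injective cis-comodule. For any cis-comodule $\mathcal L$, we have an exact sequence
\begin{equation}
0\longrightarrow\mathcal L'\longrightarrow\mathcal F=\bigoplus_xex_x(\mathcal L_x)\longrightarrow\mathcal L\longrightarrow 0
\end{equation}
By the above, the groups $\Ext^i(\mathcal F,\mathcal E)$ of trans-modules vanish for $1\leq i\leq n$. Since $I_{\mathcal C}$ is fully faithful, every morphism of trans-modules $\mathcal L'\longrightarrow\mathcal E$ extends to $\mathcal F$. Hence, $\Ext^1(\mathcal L,\mathcal E)=0$ if $n\geq 1$, and $\Ext^i(\mathcal L,\mathcal E)$ is a quotient of $\Ext^{i-1}(\mathcal L',\mathcal E)$ for $2\leq i\leq n$. By induction, these groups vanish for all $\mathcal L$, and Lemma \ref{Lshift}(a) applies.

\smallskip
(b) Products of contramodules are computed on underlying vector spaces. Hence, evaluation at $x$ has the exact right adjoint $coe_x(Q)_y=\prod_{\alpha\in\mathscr X(x,y)}\alpha_\bullet Q$, and $\Theta_{\mathcal C}$ is compatible with this adjunction. Evaluation also has the left adjoint $P\mapsto\{\bigoplus_{\alpha\in\mathscr X(y,x)}\alpha^\bullet P\}_y$, and similarly for cis-modules. Thus, both categories have enough projectives and exact products. If each $\Theta_{\mathcal C_x}$ is fully faithful, then so is $\Theta_{\mathcal C}$. The argument dual to (a), using the embedding $\mathcal Q\longrightarrow\prod_xcoe_x(\mathcal Q_x)$, now shows that $\Theta_{\mathcal C}$ is an $n$-embedding if and only if each $\Theta_{\mathcal C_x}$ is. The result follows from Theorem \ref{Tcontra}.
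\end{proof}

\begin{cor}
Suppose that each $\mathcal C_x$ is either a path coalgebra or a coalgebra whose algebras $A_F$ are left noetherian. Then, $Com^{cs}$-$\mathcal C$ is a torsion class in $\mathcal C^*$-$Mod^{tr}$ if and only if each $\mathcal C_x$ is locally finite and satisfies $N_F=N_FJ_F$ for all finite $F$.
\end{cor}
\begin{proof}
We apply Theorem \ref{Trep}(a) with $n=1$, together with Theorem \ref{Tnoeth} and Theorem \ref{Tpath}.
\end{proof}

\end{document}
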